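# The Cost of a Visible Mempool: A Square-Root Law for the Bitcoin Fee Market

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Bitcoin fee market in which users differ in their cost of delay, observe the pending bids, bid once, and wait as many blocks as necessary. When the mempool is not observed, this market is known to be efficient. We show that when it is observed, equilibria exist but none is efficient, and we determine the worst-case loss up to a constant factor. The equilibrium delay cost is at most eight times the geometric mean of the efficient cost and the cost of first-come-first-served validation, and there are markets in which every equilibrium asymptotically reaches this geometric mean. If delay costs differ by a factor of at most $M$, the prices of anarchy and of stability are therefore both of order $\sqrt M$. For a class of fixed power-law cost distributions, the ratio of equilibrium to efficient cost grows polynomially as demand approaches capacity.

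**JEL Codes:** D44, D47, G20

**Keywords:** Bitcoin, Transaction Fee Bidding, Pay-as-Bid Auction, Observable Queue, Price of Anarchy

## 1 Introduction

A congested service can let its customers bid for priority. The usual argument for doing so is that those who suffer most from waiting bid most, so the queue sorts itself without anyone setting a price.

Bitcoin allocates block space in this way, and Huberman, Leshno, and Moallemi (2021) prove that the resulting order of validation is efficient. Their users do not see the pending transactions. Actual users do. Kamada and Noda (2025) model this information and show how bids respond to congestion. To keep the dynamics tractable, they assume identical users, and in their main model users care only about the next block. With identical users, the order of validation does not matter. This leaves open whether the fee market still sorts users once they can see the mempool.

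In this paper, we answer this question. Users have heterogeneous delay costs, observe all pending bids, and stay until they are validated. The state is an entire distribution of bids, so we do not look for a closed form. We prove that an equilibrium exists and derive bounds that hold in every equilibrium.

No equilibrium is efficient. A user who sees a fuller mempool bids more, so a patient user who arrives late can outrank an impatient user who arrived early. Our main result measures the accumulated effect of these reversals. Let $D^E$, $D^O$, and $D^F$ be the aggregate delay costs in equilibrium, at the optimum, and under first-come-first-served validation. For every cost distribution and every load,
$$D^E\le 8\sqrt{D^O D^F}.$$
Conversely, there are markets with arbitrarily large $D^F/D^O$ in which every equilibrium has $D^E\ge(1-o(1))\sqrt{D^OD^F}$. On a logarithmic scale, the auction is thus guaranteed about half of the gain from sorting, and in the worst case it obtains no more. The ratio $D^E/D^O$ also diverges in heavy traffic for fixed distributions, such as one with a linearly increasing density.

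The loss requires both that the mempool is visible and that bids are binding. If either feature is removed, an efficient equilibrium exists.

### 1.1 Institutional Detail

A Bitcoin transaction waits in a public pool, the mempool, until a miner includes it in a block. Blocks have limited capacity and arrive approximately as a Poisson process. Miners take the highest fees first, and each user pays her own bid.

Like Huberman et al. (2021) and Kamada and Noda (2025), we assume that a bid is not revised. In practice, replace-by-fee lets a sender raise a bid but not lower it. We analyze the two polar cases of no revision and free revision.

### 1.2 Related Literature

Bidding in unobservable queues is studied by Lui (1985), Glazer and Hassin (1986), Hassin (1995), and Kittsteiner and Moldovanu (2005). Easley, O'Hara, and Basu (2019), Huberman et al. (2021), and Seo and Kim (2026) develop queueing models of Bitcoin fees. Aronoff, Praizner, and Sabouri (2026) carry the efficient-priority interpretation to an empirical model in which delay depends on the state of the mempool. Our results show that efficiency does not extend to a fully dynamic equilibrium with binding bids.

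Work on priority purchase in observable queues includes Balachandran (1972), Adiri and Yechiali (1974), and Erlichman and Hassin (2015). Bai, Xu, Zhou, and Wang (2025) optimize the bid of one user who observes the mempool, given the behavior of the others. The closest paper is Kamada and Noda (2025), from which we take the continuous flow of users and the block process. We are not aware of earlier existence results or welfare bounds for the game in which all users are heterogeneous, patient, and informed.

Two of our tools are borrowed. The existence proof uses the discretization and weak-limit method of Carmona, Delarue, and Lacker (2016). The prices that support efficiency under free revision are marginal-externality prices, as in Bergemann and Välimäki (2010).

## 2 User Competition

### 2.1 Model

Time runs in $\mathbb R$. Users arrive continuously at rate $1$. A user's *delay cost* $c\in(0,1]$ has a continuous distribution function $F$ with $F(0)=0$ and mean $\bar c$. She chooses a bid $b\ge0$ on arrival and bears the cost $b+c\times(\text{waiting time})$. All users participate.

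Miners always operate. Blocks have capacity $1$ and arrive at Poisson rate $\lambda=1+\varepsilon$, where $\varepsilon>0$ is the spare throughput. The unit arrival rate, capacity, and cost bound are normalizations. Block $n$ arrives at time $t_n$, and *round* $n$ is the interval $(t_n,t_{n+1}]$, of length $\Delta_n$.

Let $\mathcal G_n$ be the public information just after block $n$. It contains the whole past and may contain public random signals. The lengths $\Delta_n,\Delta_{n+1},\dots$ are independent of $\mathcal G_n$. A user who arrives at time $t$ in round $n$ knows $\mathcal G_n$ and $t$, and bids $\beta_t(c)$.

Block $n$ has a $\mathcal G_n$-measurable *cutoff* $P_n\ge0$ and validates the pending requests with bids at least $P_n$. Let $T_t(b)$ be the expected time, given the information at $t$, until the next block whose cutoff is at most $b$. Let $X_t$ be the pending mass and $X_t(b)$ the mass of pending bids strictly above $b$.

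### 2.2 Equilibrium

#### 2.2.1 Definition

**Definition 1.** A stationary process of blocks, signals, bids, and cutoffs with a finite pool is an *equilibrium* if the following hold almost surely.

- **Market Clearing.** If the pending mass at block $n$ exceeds $1$, the block validates mass exactly $1$. Otherwise $P_n=0$.
- **User's Optimality.** For almost every $t$ and $F$-almost every $c$, the bid $\beta_t(c)$ minimizes $b+cT_t(b)$.

**Remark 1.** Bids may depend on the entire history. Market clearing excludes rationing among tied bids, which would invite slight overbidding. If there is a gap in the pending bids exactly at the capacity, any cutoff in the gap clears the market. Its choice is part of the equilibrium, like the sharing rule in Simon and Zame (1990). Our bounds hold for every such choice.

#### 2.2.2 Existence and Basic Properties

**Theorem 1.** *For every $F$ and $\varepsilon>0$, an equilibrium exists.*

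All proofs are in the Appendix. Expectations below are taken in the steady state. Let $N(I)$ count the blocks in an interval $I$. For $x\in[0,1]$, define
$$Z_t(x)=\sup_{v\ge0}\{xv-N(t-v,t]\},\qquad \varphi(x)=\mathbb E Z_t(x).$$
This is the backlog of a flow of rate $x$ that has first claim on every block. Market clearing gives $X_t=Z_t(1)$, so the average waiting time is $\bar w=\varphi(1)$ in every equilibrium.

**Lemma 1.** *We have $\dfrac{x}{2(\lambda-x)}\le\varphi(x)\le\dfrac{x}{\lambda-x}$ and $\varphi(x)\ge x/\lambda$. In particular, $1/(2\varepsilon)\le\bar w\le1/\varepsilon$ and $\bar w\ge1/\lambda$.*

Let $C_t(c)=\min_b\{b+cT_t(b)\}$. We take $\beta_t(c)$ to be the smallest minimizer for every $c$, which changes only a null set of bids. Let $w(c)=\mathbb E T_t(\beta_t(c))$ be the average wait of type $c$. Let $L(c)$ be the mean pending mass of users whose cost exceeds $c$.

**Lemma 2.** *In every equilibrium, the following hold.*

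*(i) If $X_t(b)\le z$, then $T_t(b)\le(z+1)/\varepsilon$.*

*(ii) The function $w$ is nonincreasing, $\mathbb EC_t(c)=\int_0^c w(\theta)\,d\theta$, and $L(c)=\int_c^1w\,dF$.*

*(iii) We have $F(c)w(c)\le\bar w$ and $\varepsilon w(c)\le\bar w+1$.*

### 2.3 Welfare

Fees are transfers, so we measure welfare by the aggregate flow of delay costs. Write $\Lambda(c)=\int_0^cL(\theta)\,d\theta$. The equilibrium delay cost is
$$D^E=\int c\,w(c)\,dF(c)=\Lambda(1).$$

Under any validation rule, the pending mass with cost above $c$ is at least $Z_t(1-F(c))$. Validating in descending order of cost attains this bound for all $c$ at once. The efficient and first-come-first-served costs are therefore
$$D^O=\int_0^1\varphi(1-F(c))\,dc,\qquad D^F=\bar c\,\bar w .$$

The next proposition records two benchmarks. Part (i) is the result of Huberman et al. (2021), transposed to a continuous flow of users.

**Proposition 1.** *An equilibrium with delay cost $D^O$ exists if either (i) users observe nothing but their own cost, or (ii) users observe everything and can freely raise and lower their bids.*

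**Proposition 2.** *In the model of Section 2.1, every equilibrium has $D^E>D^O$.*

The intuition is as follows. Suppose that a block has just emptied the pool. During the next unit of time, any block would validate everyone, so a bid matters only if no block comes in that period. That event becomes more likely as time passes. As a result, a user with cost $c$ who arrives $s<1$ units after the block bids as a user with cost $ce^{\lambda s}$ would have bid at the start.

## 3 The Size of the Welfare Loss

### 3.1 Upper Bound

**Theorem 2.** *For every $F$ and $\varepsilon>0$, every equilibrium satisfies*
$$D^E\le8\sqrt{D^OD^F}.$$
*In particular, $D^E\le8\sqrt M\,D^O$ if $F$ is supported on $[1/M,1]$.*

The proof compares each bid with bids slightly above the last cutoff. If a user's equilibrium cost is far above that cutoff, a whole range of such bids must involve long waits. The integral of these waits over the range is quadratic in her excess cost, and stationarity bounds its mean by the fee revenue. This is the source of the square root.

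### 3.2 Lower Bounds

Let $\pi_t(z)=\inf\{b\ge0:X_t(b)\le z\}$ be the bid at *depth* $z$ in the pool. Let
$$h(z)=\mathbb E\,T_t(\pi_t(z))$$
be the average wait of a user who always places her bid at that depth. We bound $h$ from both sides.

**Lemma 3.** *In every equilibrium, for all $z>2$ and $c,c'\in(0,1]$,*
$$\Lambda(c)-cL(c)\le cF(c)\,h(z)+\frac{\lambda}{2(z-2)}\Big(c'h(z)+\int_{c'}^1w(\theta)\,d\theta\Big).$$

The left-hand side is the delay cost of the users with cost below $c$. They accept this delay only in return for a discount. In the steady state, the discount forces bids to fall steeply with depth near the top of the pool. A type-$c'$ user who sees the pool would exploit this slope unless depth $z$ carried a long wait. This deviation is unavailable when the mempool is hidden.

**Lemma 4.** *Let $\varepsilon\le1$ and $z\ge1$. The following hold in every equilibrium, with constants that do not depend on $F$, $\varepsilon$, or $z$.*

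*(i) For every $\delta>0$ there is $\gamma>0$ such that $(\varepsilon+F(c))z\le\gamma$ implies*
$$h(z)\le2(z+1)\big(L(c)+\delta\bar w\big).$$

*(ii) For every $\eta\in(0,1)$ there is $A$ such that*
$$h(z)\le Az\sup_{c\ge0:\,F(c)\le1/z}\big[(\varepsilon+F(c))z\big]^\eta L(c).$$

A bid at depth $z$ waits long only if everything below it waits too. When $F(c)$ is much smaller than $1/z$, most of the recent arrivals trapped below it have costs above $c$. Long waits at a shallow depth thus require a large backlog of impatient users.

If the error terms are ignored, the two lemmas give $\Lambda(c)\le2cL(c)=2c\Lambda'(c)$, so that $\Lambda$ grows at least like $\sqrt c$. The next theorem gives markets in which the error terms vanish.

**Theorem 3.** *Fix $M>1$. Let $\varepsilon=M^{-k}$ and $F(c)=(c^k-M^{-k})/(1-M^{-k})$ on $[1/M,1]$. As $k\to\infty$, we have $D^F/D^O\to M$ and, uniformly over equilibria,*
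$$D^E\ge(1-o(1))\sqrt{D^OD^F}.$$

Consider all loads and all distributions on $[1/M,1]$. By Theorems 1–3, the supremum of $D^E/D^O$ lies between $\sqrt M$ and $8\sqrt M$, whether the best or the worst equilibrium is selected. With a hidden mempool, the efficient cost is attained in each of these markets.

The divergence does not rely on varying the distribution with the load.

**Theorem 4.** *Fix $k>1$ and $F$ such that $F(c)/c^k$ is bounded above and away from zero on $(0,1]$. There are $\alpha,A>0$ such that, for all sufficiently small $\varepsilon$, every equilibrium satisfies*
$$\varepsilon^{-\alpha}\le D^E/D^O\le A\,\varepsilon^{-1/(2k)}.$$

## 4 Conclusion

The efficiency of Bitcoin's fee auction depends on what users see and on whether they are bound by their bids. With a visible mempool and binding bids, the worst-case delay cost is of the order of the geometric mean of the efficient cost and the cost of having no auction. The loss arises even though miners never suspend operation, so it is distinct from the inefficiency that Kamada and Noda (2025) correct with a block reward. It points instead to the rules for revising bids.

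Several questions remain. Our unbounded ratios arise in heavy traffic, and we do not estimate the loss at observed loads. Theorem 4 does not identify the exact exponent and does not cover $k\le1$, which includes the uniform distribution. We also do not know how much of the loss is removed when bids can only be raised.

# Appendix

## A Proofs

We use four standard facts about stationary queues (Baccelli and Brémaud, 2003).

- The only finite stationary backlog with inflow $x$ is $Z_t(x)$.
- A mean backlog equals the arrival rate times the mean wait (Little's law).
- The state just before a block has the steady-state distribution.
- A stationary process rises and falls at the same mean rate (rate conservation).

We write $f\lesssim g$ if $f\le Ag$ for a constant $A$ that depends only on the parameters held fixed in the argument.

### A.1 Proof of Lemma 1

The variable $Z=Z_t(x)$ is the supremum of a compound Poisson process with negative drift and no upward jumps, so it has all moments. Let $U=\min\{Z,1\}$. Rate conservation for $Z$ gives $\lambda\mathbb EU=x$, and hence $\varphi(x)\ge x/\lambda$. Rate conservation for $Z^2$ gives
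$$2x\varphi(x)=\lambda\mathbb E[Z^2-(Z-U)^2]=\lambda\mathbb E[2Z-2U+U^2].$$
Thus $2(\lambda-x)\varphi(x)=2x-\lambda\mathbb EU^2\in[x,2x]$. ∎

### A.2 Proof of Lemma 2

(i) A block with cutoff above $b$ is full and reduces $X(b)$ by exactly $1$. The bid $b$ is therefore validated no later than the first time $t+v$ at which $z+v-N(t,t+v]<0$. By Wald's identity, this $v$ has mean at most $(z+1)/\varepsilon$.

(ii) The function $T_t$ is finite, nonincreasing, and right-continuous, so the minimum defining $C_t$ is attained. The function $C_t$ is concave with $C_t(0)=0$, and $T_t(\beta_t(c))$ is a supergradient at $c$. This gives the first two claims. It also shows that the optimal bid is unique for all but countably many $c$. The third claim is Little's law.

(iii) Since $w$ is nonincreasing, $F(c)w(c)\le\int w\,dF=\bar w$. By (i), $w(c)\le\mathbb ET_t(0)\le(\bar w+1)/\varepsilon$. ∎

### A.3 Proof of Theorem 1

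Start from an empty pool at $t_0=0$. The first block that empties it is $\nu=\min\{n\ge1:t_n\le n\}$. Both $\nu$ and $t_\nu$ have finite means. It suffices to construct equilibrium play for one such cycle, with $P_\nu=0$. Concatenating independent copies and taking the stationary version then gives an equilibrium, because no request outlives its cycle.

**(Approximation)** Fix an integer $m$. In each round, let a cohort of mass $1/m$ arrive at each of the times $1/m,2/m,\dots$ after the round begins, as long as the round lasts. Identify cohorts and blocks by the history of round lengths, rounded down to multiples of $1/m$. There are countably many such histories. The cycle ends at the first block $\nu^m\le\nu$ at which total arrivals are at most total capacity. That block has cutoff $0$.

A user chooses a nominal bid, and her actual bid adds independent uniform noise on $[0,1/m]$. If the pending mass is $X$, the expected remaining length of the cycle is at most $(X+1)/\varepsilon$. We may therefore cap her nominal bid at this value. A cohort's strategy is a distribution of costs and nominal bids with cost marginal $F$, and the cohort minimizes its average expected cost.

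At each nonterminal block, an auctioneer chooses a cutoff from a compact interval. The interval starts at $0$ and extends just beyond all bids possible so far. He maximizes the cutoff times the excess demand, taking the excess demand as given. Excess demand is the mass validated minus $1$.

The noise makes excess demand continuous in the product topology. Expected costs are continuous for the same reason, by dominated convergence. The Kakutani–Fan–Glicksberg theorem gives a fixed point.

At the fixed point, each nonterminal block validates mass $1$, by induction along each history. Positive excess demand would lead to the highest cutoff, at which nobody is validated. Negative excess demand would lead to cutoff $0$, at which the whole pending mass, which exceeds $1$, is validated.

**(Limit)** Describe a user by $(s,c,b)$, where $s$ is the time since her round began and $b$ is her actual bid. Let $\sigma_n^m$ be the measure of bids planned for round $n$ over all $s>0$. It depends only on earlier rounds. Let $\rho^m_{n,j}$ be the measure of users who arrive in round $n$ and are validated by block $j$. Set all measures and cutoffs to zero after the cycle ends.

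Bids and cutoffs at time $t$ are at most $(t+1)/\varepsilon+2$. The joint laws of the round lengths, cutoffs, $\sigma^m$, and $\rho^m$ are therefore tight, with the vague topology for $\sigma_n^m$ and the weak topology for $\rho_{n,j}^m$. By Skorokhod's theorem, we may assume almost sure convergence along a subsequence. Since $t_n\ne n$ almost surely for $n\ge1$, eventually $\nu^m=\nu$. The limit satisfies the following for $n<\nu$.

- The $(s,c)$-marginal of $\sigma_n$ is $ds\,dF$.
- The sum $\sum_{j>n}\rho_{n,j}$ is the restriction of $\sigma_n$ to $\{s\le\Delta_n\}$.
- The measure $\rho_{n,j}$ is supported on $\{b\ge P_j\}$.
- Each block $j<\nu$ validates mass $1$, and $P_\nu=0$.

Let $\mathcal G_n$ be generated by $(\Delta_i)_{i<n}$ and $(P_i,\sigma_i)_{i\le n}$. Independence of these variables from $(\Delta_i)_{i\ge n}$ is preserved in the limit.

**(Optimality)** Fix $n$ and $b'>0$. Let $j'$ be the first block after $n$ with cutoff strictly below $b'$. Let $g\ge0$ be a bounded continuous function of $(s,c)$ and the variables generating $\mathcal G_n$, vanishing for large $s$. In the $m$th game, the deviation to nominal bid $b'$ is unprofitable, so
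$$\mathbb E\sum_j\int g\,[\,b+c(t_j-t_n-s)\,]\,d\rho^m_{n,j}\le\mathbb E\sum_j\int g\,[\,b'+\tfrac1m+c(t_{j'}-t_n-s)\,]\,d\rho^m_{n,j}.$$
The index $j'$ is upper semicontinuous in the cutoffs. The sum on the right is bounded by a multiple of $1+t_\nu$, whose law is integrable and does not depend on $m$. Fatou's lemma on the left and its reverse form on the right give the same inequality in the limit, without $1/m$.

Now let $g$ vary and let $b'$ range over the positive rationals. For almost every $(t,c)$, the expected cost of type-$c$ users arriving at $t$ is then at most $\inf_b\{b+cT_t(b)\}$.

On the other hand, a bid $b$ is validated no earlier than the first block with cutoff at most $b$. Its expected cost is thus at least $b+cT_t(b)$. Hence almost every bid is optimal. Since $c>0$, almost every request is also validated at the first such block, which gives market clearing. Finally, the optimal bid is unique for all but countably many $c$, so $\sigma_n$ is given by a bid function. ∎

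### A.4 Proof of Proposition 1

Let $\tau_t(c)$ be the time from $t$ until the next block that empties the queue $Z(1-F(c))$. It is nonincreasing in $c$, and it is the wait of type $c$ under the efficient rule.

(i) Let $w^O(c)=\mathbb E\tau_t(c)$ and $\beta(c)=\int_0^c(w^O(\theta)-w^O(c))\,d\theta$. This function is continuous, starts at $0$, and increases wherever $F$ does, so it induces the efficient order. The cost $\beta(c')+cw^O(c')$ is minimized at $c'=c$. Bids above $\beta(1)$ save no time.

(ii) With free revision, a user tracks the prospective cutoff and chooses the block at which to pay it. Let $Y_n(\theta)$ be the expected time from block $n$ until $Z(1-F(\theta))$ is emptied, with $Y_n(\theta)=0$ if block $n$ empties it. Set $P_n=\int_0^1Y_n(\theta)\,d\theta$.

Suppose that a type-$c$ user arriving at $t$ pays after a stopping time $\tau$. Her expected payment is at least $\int_0^c\mathbb E_t(\tau_t(\theta)-\tau)^+d\theta$. Her total cost is therefore at least $\int_0^c\mathbb E_t\tau_t(\theta)\,d\theta$. Equality holds for $\tau=\tau_t(c)$, and these choices clear the market. ∎

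### A.5 Proof of Proposition 2

Let $J_t(b)=T_t(b)-1/\lambda$ be the expected wait after the next block. Suppose that block $n$ empties the pool. For $s<1$, a block in $(t_n,t_n+s]$ would have cutoff $0$, so $J_{t_n+s}=e^{\lambda s}J_{t_n}$. A user arriving at $t_n+s$ thus minimizes $b+ce^{\lambda s}J_{t_n}(b)$, and her bid is nondecreasing in $ce^{\lambda s}$.

Suppose also that $\Delta_n>1$. For all but countably many values of $\Delta_n$, the equation $(1-F(c^*))\Delta_n=1$ has a unique solution, and $F$ has mass arbitrarily close to $c^*$ on both sides. The efficient rule validates exactly the users above $c^*$.

However, users slightly below $c^*$ with $s$ near $1$ bid at least as much as users slightly above $c^*$ with $s$ near $0$. Hence block $n+1$ leaves a positive mass of users above $c^*$. During the next round, the pending mass above $c$ then exceeds $Z_t(1-F(c))$ for an interval of values of $c$. This event has positive probability, so $D^E>D^O$. ∎

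### A.6 Proof of Theorem 2

Let $R=\mathbb E\int\beta_t\,dF$ be the fee revenue per unit of time, and let $\bar P=\mathbb EP_n$. Each block collects at least its cutoff, so $\lambda\bar P\le R$. By Lemmas 1 and 2,
$$R\le\int\mathbb EC_t\,dF=\int_0^1w(1-F)\,dc\le(2\bar w+1)\int_0^1\frac{1-F}{\varepsilon+F}\,dc\le2(2\bar w+1)D^O .$$
Since $\lambda^{-2}\le\lambda^{-1}\le\bar w$, it follows that
$$\bar P/\lambda\le6\bar wD^O.\tag{1}$$

Let $J_t(b)=T_t(b)-1/\lambda$ and $I_n=\int_{P_n}^\infty J_{t_n}(b)\,db$. For fixed $b$,
$$\mathbb E\big[\mathbf 1\{P_n\le b\}J_{t_n}(b)\big]=\mathbb E\sum_{j>n}\Delta_j\,\mathbf 1\{P_n\le b;\ P_{n+1},\dots,P_j>b\}=\frac{\Pr(P_n>b)}{\lambda}.$$
The last equality uses stationarity and the independence of $\Delta_j$ from $P_j$. Each block $j$ with $P_j>b$ has exactly one last predecessor with cutoff at most $b$. Integrating over $b$ gives $\mathbb EI_n=\bar P/\lambda$.

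Take $t=t_n+s$ in round $n$. No block arrives in $(t_n,t_n+s]$ with probability $e^{-\lambda s}$, so $J_t\le e^{\lambda s}J_{t_n}$. Optimality gives $J_t(b)\ge(C_t(c)-c/\lambda-b)^+/c$ for every $b$. Integrating over $b\ge P_n$ and rearranging, we obtain
$$C_t(c)\le c/\lambda+P_n+\sqrt{2c\,e^{\lambda s}I_n}.$$

In the steady state, $s$ is exponential with rate $\lambda$ and independent of $\mathcal G_n$, so $\mathbb Ee^{\lambda s/2}=2$. Averaging over $t$ and $c$ and using Jensen's inequality gives
$$R+D^E\le\bar c/\lambda+\bar P+\sqrt{8\bar c\bar P/\lambda}.$$
We have $\bar P\le R$ and $\bar c/\lambda\le\min\{D^O,D^F\}$. Together with (1), this yields $D^E\le(1+\sqrt{48})\sqrt{D^OD^F}\le8\sqrt{D^OD^F}$.

If $F$ is supported on $[1/M,1]$, then $D^O\ge\bar w/M\ge D^F/M$, which gives the second claim. ∎

### A.7 Proof of Lemma 3

Let $u(y)=\mathbb E\pi_t(y)$. A block collects at least the bid at depth $1$, so $u(1)\le R/\lambda\le\mathbb EC_t(1)<\infty$. Let $r_t(b)\le1$ be the arrival rate of bids above $b$.

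By market clearing, a block changes $X_t(b)$ to $(X_t(b)-1)^+$. For $y\ge1$, rate conservation for $(X_t(b)-y)^+$ gives
$$\mathbb E\big[r_t(b)\mathbf 1\{X_t(b)>y\}\big]=\lambda\int_0^1\Pr(X_t(b)>y+v)\,dv .$$
Note that $X_t(b)>y$ if and only if $b<\pi_t(y)$. Integrating over $b$ therefore gives
$$G(y):=\mathbb E\int_0^{\pi_t(y)}(\lambda-r_t(b))\,db=\lambda\int_0^1\big(u(y)-u(y+v)\big)\,dv .$$
Both $G$ and $u$ are nonincreasing. Integrating over $y\in[1,z-1]$, we obtain
$$(z-2)G(z)\le\tfrac\lambda2\,\big(u(1)-u(z)\big).\tag{2}$$

Any user can bid $\pi_t(z)$. For type $c'$, this gives $\mathbb EC_t(c')\le u(z)+c'h(z)$. By Lemma 2(ii),
$$u(1)-u(z)\le\mathbb EC_t(1)-u(z)\le c'h(z)+\int_{c'}^1w(\theta)\,d\theta.\tag{3}$$

For type $\theta$, the same deviation gives $\mathbb E[\pi_t(z)-\beta_t(\theta)]\ge\theta(w(\theta)-h(z))$. Moreover, $\lambda-r_t(b)$ is at least the arrival rate of bids that are at most $b$. Hence
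$$G(z)\ge\mathbb E\int(\pi_t(z)-\beta_t(\theta))^+dF(\theta)\ge\int_0^c\theta w(\theta)\,dF(\theta)-cF(c)h(z).\tag{4}$$
The last integral equals $\Lambda(c)-cL(c)$. Combining (2)–(4) proves the lemma. ∎

### A.8 Proof of Lemma 4

**(Looking backward)** Let $B$ be the set of $v>0$ such that the bid $\pi_{-v}(z)$, if placed at time $-v$, would still be pending at time $0$. By stationarity, its Lebesgue measure satisfies $\mathbb E|B|=h(z)$.

Let $W_v=v-N(-v,0]$, taken in its right-continuous version. This is a Lévy process with drift $-\varepsilon$ and no upward jumps, and $\sup_vW_v=X_0$. Almost every $v\in B$ has two properties.

First, every block in $(-v,0]$ removes mass $1$ from above the bid, and the mass above the bid starts at no more than $z$. Hence $W_v\ge\sup_{v''\le v}W_{v''}-z$. We call any $v$ with this property *shallow*. By time reversal, the expected measure of shallow times equals the mean time for $W$ to fall below $-z$. This is at most $(z+1)/\varepsilon$.

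Second, take $v'>v$, and consider the users with cost above $c$ who arrived in $[-v',-v]$. At most $N(-v',-v]$ of them are validated by time $-v$, and at most $z$ of the rest have bids above $\pi_{-v}(z)$. The others cannot be validated before that bid. The mass of these users pending at time $0$ is therefore at least
$$W_{v'}-W_v-F(c)(v'-v)-z.\tag{5}$$

**(Passage times)** Let $\tau_x\le\infty$ be the first time $W$ reaches $x$. We claim that
$$\Pr(\tau_x>x^2/\gamma_0)\le4\sqrt{\gamma_0}\quad\text{if }\gamma_0\le1/9\text{ and }1\le x\le\gamma_0/\varepsilon.\tag{6}$$
Put $\theta=3\sqrt{\gamma_0}/x\le1$ and $q=\theta-\lambda(1-e^{-\theta})$. Since $\varepsilon\le\theta/9$, we have $q\ge\theta^2/3-\varepsilon\theta\ge2\gamma_0/x^2$. Stopping the martingale $e^{\theta W_v-qv}$ gives $\mathbb Ee^{-q\tau_x}=e^{-\theta x}$. Hence $(1-e^{-2})\Pr(\tau_x>x^2/\gamma_0)\le\theta x$, which proves (6).

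**(Cells)** Cell $i\ge0$ is the interval $[\tau_{iz},\tau_{(i+1)z})$. It *exists* if $\tau_{iz}<\infty$. The pieces of $W$ on successive cells are i.i.d. up to the first one of infinite duration. Append independent copies after that cell to obtain an infinite i.i.d. sequence. The appended cells do not meet $B$.

Let $\ell$ be the measure of shallow times in a cell. There are $\lfloor X_0/z\rfloor+1$ existing cells, so their mean number is at least $\bar w/z$. Wald's identity and Lemma 1 give
$$\mathbb E\ell\le\frac{z(z+1)}{\varepsilon\bar w}\le2z(z+1).\tag{7}$$

From a shallow time, a rise of $2z$ ends the cell. If $\varepsilon z\le1/128$, then (6) with $\gamma_0=1/64$ shows that this happens within time $256z^2$ with probability at least $1/2$. So $\ell/(256z^2)$ is dominated by a geometric variable, and
$$\|\ell\|_p\lesssim z^2\quad\text{for every fixed }p.\tag{8}$$

Below we partition the cells into consecutive groups of total height $x$. The expected number of groups whose first cell exists is at most $\bar w/x+1$. Whether that cell exists depends only on earlier groups, so Wald's identity applies to sums over these groups.

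**(i)** Use groups of $n$ cells, so that $x=nz$. Call a group *slow* if it lasts longer than $x^2/\gamma_0$. Take $n\ge4$, $\gamma_0\le1/9$, and $\gamma=\gamma_0/n^2$. Then (6) and (8) apply, $x\le\bar w$, and $F(c)x^2/\gamma_0\le z$.

Consider a group $g$ that meets $B$. Let $r$ count its cells from the first one that meets $B$ to the end of the group. Then $|B\cap g|\le r\,\mathbb E\ell+\Xi$, where $\Xi$ is the largest absolute partial sum of $\ell-\mathbb E\ell$, counted from the end of the group. Doob's inequality and (8) give $\mathbb E\Xi\lesssim\sqrt n\,z^2$.

Let $H_g$ be the mass of users with cost above $c$ who arrived during $g$ and are pending at time $0$. If $g$ is not slow, apply (5) with $v$ in that first cell and $v'$ at the end of $g$. This gives $H_g\ge(r-1)z-z-z$. In all cases, therefore,
$$|B\cap g|\le\frac{\mathbb E\ell}{z}H_g+\big(3+n\mathbf 1\{g\text{ slow}\}\big)\mathbb E\ell+\Xi .$$
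Sum over the existing groups, and use $\mathbb E\sum_gH_g=L(c)$ together with (6) and (7). We obtain
$$h(z)\le2(z+1)L(c)+A\,z\bar w\big(\sqrt{\gamma_0}+n^{-1/2}\big)$$
for an absolute constant $A$. Choosing $n$ large and $\gamma_0$ small proves (i).

**(ii)** We use Rosenthal's (1970) inequality. For independent nonnegative $e_i$ and $p\ge1$,
$$\Big\|\sum_i e_i\Big\|_p\le A_p\Big(\sum_i\mathbb Ee_i+\big(\textstyle\sum_i\mathbb Ee_i^p\big)^{1/p}\Big),$$
where $A_p$ depends only on $p$. Fix $\eta'\in(\eta,1)$ and $p$ with $1/p<1-\eta'$. Fix an integer $n\ge2$ with $4A_pn^{1/p}\le n^{1-\eta'}$, and put $\gamma_0=1/(64n^2)$.

A *$j$-group* consists of $n^j$ consecutive cells and has height $x_j=n^jz$. Let $j^*$ be the largest $j\ge1$ with $2x_j\le\gamma_0/\varepsilon$. If there is none, then $\varepsilon z\gtrsim1$, and the claim follows from Lemma 2(i) by taking $c=0$. Otherwise (8) applies.

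For $1\le j\le j^*$, call a $j$-group *fast* if it and the next $j$-group together last at most $(2x_j)^2/\gamma_0$. By (6), this fails with probability at most $1/(2n)$. Choose $c_j$ with $F(c_j)=\gamma_0/(16x_j)$.

If a fast $j$-group meets $B$, apply (5) with $v'$ at the end of the next group. It shows that a mass of at least $x_j-x_j/4-z\ge x_j/4$, with costs above $c_j$, arrived during the two groups and is pending at time $0$. Each user is counted at most twice, so
$$\mathbb E\,\#\{\text{fast }j\text{-groups that meet }B\}\le8L(c_j)/x_j.\tag{9}$$

We now define a *residual* $e$ for each group, recursively. A cell has $e=\ell$. For a $j$-group, let $S_j$ be the sum of the residuals of its $n$ subgroups, and let $\theta_j=(2n)^{1/p}\|S_j\|_p$. Set $e=0$ if the group is fast and $S_j\le\theta_j$, and set $e=S_j$ otherwise.

By Markov's inequality, $\Pr(e>0)\le1/n$ at every level $j\ge1$. Hölder's inequality then gives $n\,\mathbb Ee\le n^{1/p}\|e\|_p$. By induction, a group's residual depends only on that group and the next one at the same level. We may thus apply Rosenthal's inequality to the odd and the even subgroups separately:
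$$\|S_{j+1}\|_p\le4A_pn^{1/p}\|S_j\|_p\le n^{1-\eta'}\|S_j\|_p .$$
By (8), $\|S_1\|_p\lesssim z^2$. Hence $\|S_j\|_p\le\theta_j\lesssim n^{-j\eta'}z\,x_j$.

The measure $|B|$ is at most the sum of the residuals of the cells that meet $B$. In passing from level $j-1$ to level $j$, we discard at most $\theta_j$ for each fast $j$-group that meets $B$. Therefore
$$|B|\le\sum_{j=1}^{j^*}\theta_j\,\#\{\text{fast }j\text{-groups that meet }B\}+\sum_{\text{existing }j^*\text{-groups}}e .$$
Whether a group exists is independent of its residual. Take expectations, using (9) and $x_{j^*}\le\bar w$:
$$h(z)\lesssim z\sum_{j=1}^{j^*}n^{-j\eta'}L(c_j)+z\,n^{-j^*\eta'}\bar w .$$
Here $n^{-j}$ is a constant multiple of $zF(c_j)\le1$. Also $n^{-j^*}\lesssim\varepsilon z\le1$ and $\bar w=L(0)$. Since $\sum_jn^{-j(\eta'-\eta)}<\infty$, part (ii) follows. ∎

### A.9 Proof of Theorem 3

For fixed $c>1/M$, we have $F(c)/c^k\to1$ and $\varepsilon/c^k\to0$. Lemma 1 gives $\varphi(1-F(c))/\bar w\le2\varepsilon/(\varepsilon+F(c))\to0$. For $c\le1/M$, this ratio equals $1$. Hence $D^O/\bar w\to1/M$. Also $D^F/\bar w=\bar c\to1$.

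Take any sequence of equilibria. Fix $1/M<c<c'<1$ and let $z=(cc')^{-k/2}$. Then
$$z\to\infty,\qquad(\varepsilon+F(c))z\to0,\qquad F(c')z\to\infty.$$
Lemma 4(i) gives $h(z)\le2(z+1)(L(c)+o(\bar w))$. In particular, $F(c)h(z)=o(\bar w)$. Lemma 2(iii) gives $\int_{c'}^1w(\theta)\,d\theta\le\bar w/F(c')=o(z\bar w)$. Substituting into Lemma 3 yields
$$\Lambda(c)\le(c+c')L(c)+o(\bar w).$$

By Helly's theorem, every subsequence has a further subsequence along which $L/\bar w$ converges pointwise. Call the limit $L_\infty$, and let $\Lambda_\infty(c)=\int_0^cL_\infty$. Letting $c'\downarrow c$ gives $\Lambda_\infty(c)\le2cL_\infty(c)$ on $(1/M,1)$. Thus $\Lambda_\infty(c)/\sqrt c$ is nondecreasing there.

Since $L_\infty=1$ on $[0,1/M]$, we have $\Lambda_\infty(1/M)=1/M$. Hence $\Lambda_\infty(1)\ge M^{-1/2}$. It follows that $\liminf D^E/\bar w\ge M^{-1/2}=\lim\sqrt{D^OD^F}/\bar w$. ∎

### A.10 Proof of Theorem 4

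Constants may now depend on $F$. Let $c_\varepsilon=\varepsilon^{1/k}$. For small $\varepsilon$, Lemma 1 shows that $D^O$ is of order $c_\varepsilon/\varepsilon$ and that $D^F\lesssim1/\varepsilon$. The upper bound follows from Theorem 2. Lemma 1 also gives
$$L(c_\varepsilon)\ge\varphi(1-F(c_\varepsilon))\gtrsim\bar w,\qquad\Lambda(c_\varepsilon)\ge c_\varepsilon L(c_\varepsilon)\gtrsim D^O.\tag{10}$$

Fix $c_0>0$ with $F(c_0)\le1/4$. Fix $\kappa\in(0,1)$ such that $F(\kappa\theta)\le F(\theta)/2$ for all $\theta\in(0,1]$. Take $c\in[c_\varepsilon,c_0]$ and $z=1/F(c)$.

For $\theta\ge c$, monotonicity of $w$ gives $w(\theta)F(\theta)/2\le L(\kappa c)$. Since $k>1$, this implies $F(c)\int_c^1w(\theta)\,d\theta\lesssim cL(\kappa c)$. Lemma 3 with $c'=c$ therefore gives
$$\Lambda(c)\lesssim cL(\kappa c)+c\,h(z)/z.$$

Choose $\eta<1$ with $k\eta>1$. By Lemma 4(ii), both terms are at most a constant times
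$$c\,\sup_{\theta\le c}\big(\max\{\theta,c_\varepsilon\}/c\big)^{k\eta}L(\theta).$$
By (10), we may restrict the supremum to $\theta\ge c_\varepsilon$ at the cost of a constant. Thus, for some $A\ge1$ independent of $c$, $\varepsilon$, and the equilibrium,
$$\Lambda(c)\le A\sup_{\theta\in[c_\varepsilon,c]}(\theta/c)^{k\eta-1}\,\theta L(\theta).$$

Choose $\rho\in(0,1)$ with $A\rho^{k\eta-1}\le1/2$. Since $\theta L(\theta)\le\Lambda(c)$, the values $\theta\le\rho c$ contribute at most $\Lambda(c)/2$ to the right-hand side. The supremum must therefore come from $\theta>\rho c$, which gives $\Lambda(c)\le AcL(\rho c)$. Consequently,
$$\Lambda(c)-\Lambda(\rho c/2)\ge\frac{\rho c}{2}L(\rho c)\ge\frac{\rho}{2A}\Lambda(c).$$

Starting from $c_0$, we can apply this inequality at least a constant times $\log(1/\varepsilon)$ times before the argument falls below $c_\varepsilon$. Each step reduces $\Lambda$ by a factor of at least $(1-\rho/(2A))^{-1}$. By (10), $D^E\ge\Lambda(c_0)\gtrsim\varepsilon^{-\alpha'}D^O$ for some $\alpha'>0$. Any $\alpha\in(0,\alpha')$ satisfies the claim for sufficiently small $\varepsilon$. ∎
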